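# A short proof of the Iyama–Nakajima theorem on steady splitting resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyama and Nakajima characterised abelian quotient singularities by the existence of a steady splitting non-commutative crepant resolution. We prove the full nine-condition form of their theorem from textbook algebra. Both directions rest on restricting modules from $\operatorname{End}_R(S)$ to its commutative subring $S$. The proof uses no smash products, skew group rings, Grothendieck groups or invariant theory of reflection groups. It also shows that the characteristic-free part of the theorem needs neither completeness nor the Cohen–Macaulay hypothesis.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian normal local domain of dimension $d$ with fraction field $K$. Modules are finitely generated, and MCM means maximal Cohen–Macaulay. We write $\operatorname{add}M$ for the class of direct summands of the modules $M^n$.

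We use the definitions of [IN]. Let $M\ne0$ be a reflexive $R$-module and let $E=\operatorname{End}_R(M)$.

- $M$ *gives an NCR* if $\operatorname{gl.dim}E<\infty$.
- $M$ *gives an NCCR* if $E$ is MCM and $\operatorname{gl.dim}E_{\mathfrak p}=\dim R_{\mathfrak p}$ for all primes $\mathfrak p$.
- $M$ is *steady* if $R$ and $E$ lie in $\operatorname{add}M$.
- $M$ is *splitting* if it is a direct sum of rank one reflexive modules. It is then *basic* if these are pairwise non-isomorphic.

An NCR or NCCR is called steady or splitting if $M$ is. A commutative ring $S=\bigoplus_{g\in G}S_g$ is *strongly graded*, in the sense of [IN], if multiplication gives isomorphisms $S_h\to\operatorname{Hom}_{S_0}(S_g,S_{g+h})$ for all $g,h$. A linear group is *small* if no element other than the identity fixes a hyperplane pointwise.

**Theorem.** *Consider the following conditions.*

0. *$R=S_0$ for a regular local ring $S$ graded by a finite abelian group.*
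1. *$R\cong k[[x_1,\dots,x_d]]^\Gamma$ for a field $k$ and a finite abelian group $\Gamma\subset \operatorname{GL}(d,k)$.*
2. *$R=S_0$ for a regular local ring $S$ strongly graded by a finite abelian group.*
3. *Up to isomorphism, exactly one basic splitting module gives an NCCR.*
4. *$R$ has a steady splitting NCCR.*
5. *$R$ has a steady splitting NCR.*
6. *$\bigoplus_{X\in G}X$ gives an NCCR for some finite subgroup $G\subset\operatorname{Cl}(R)$.*
7. *$\bigoplus_{X\in G}X$ gives an NCR for some finite subgroup $G\subset\operatorname{Cl}(R)$.*
8. *$\operatorname{Cl}(R)$ is finite and $\bigoplus_{X\in \operatorname{Cl}(R)}X$ gives an NCCR.*
9. *$\operatorname{Cl}(R)$ is finite and $\bigoplus_{X\in \operatorname{Cl}(R)}X$ gives an NCR.*

*Conditions (0) and (2)–(9) are equivalent. The ring $S$ in (0) or (2) is finite over $R$, so it is complete if $R$ is.*

*If $R$ is complete and contains an algebraically closed field of characteristic zero, then all the conditions are equivalent, and $\Gamma$ can be chosen small.*

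### Previous work

For complete Cohen–Macaulay $R$, and without condition (0), this is the main theorem of Iyama and Nakajima [IN, Theorems 1.5 and 3.1]. Theirs is the only proof of the whole statement that I know.

Parts of it have been treated in other settings. Yasuda [Y] showed that if $R$ is a pure subring of a regular local ring $S$, with $S$ finite over $R$, then $\operatorname{End}_R(S)$ is an NCCR provided it is MCM. NCCRs are constructed for simplicial toric rings in [FMS] and for linearly reductive quotient singularities in [LY]. They are transferred along strongly graded covers in [DITW] and along small group actions in [H].

### What is new

The contribution is the simpler proof. Its main observation is that, under the weak condition (0),

$$\operatorname{Hom}_R(S,X)\cong S\quad\text{as $S$-modules, for every rank one reflexive $R$-module $X$.}\tag{$*$}$$

This shows at once that every divisor class occurs in $S$ and that $\operatorname{End}_R(S)$ is free over $S$. It needs neither a strong grading nor a small group, so one argument handles both (1) and (2). The table compares the two proofs.

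| Task | In [IN] | Here |
|---|---|---|
| The cover $S$ is regular | The smash product and the equivalence $\operatorname{Mod}^GS\simeq\operatorname{Mod}(S\#G)$ | Restrict one projective resolution to $S$ |
| Every divisor class occurs | Two arguments: one by $K_0(R)\to\operatorname{Cl}(R)$, one by graded divisorial ideals | Immediate from $(*)$ |
| $S$ gives an NCCR | Two arguments: one by smash products, one by Auslander's theorem $\operatorname{End}_R(S)\cong S*\Gamma$ after reduction to small groups | One syzygy argument from $(*)$ |
| Uniqueness | Maximality of NCCRs, quoted from [IW] | Proved directly from Nakayama's lemma |
| $\Gamma$ is linear and small | Linearisation, then removal of reflections by Chevalley–Shephard–Todd | The action is already diagonal and small |

Several ideas are borrowed. The use of the cover $\bigoplus_{X\in G}X$ and the bookkeeping in §2.2 come from [IN], which also uses the factoriality of $S$. The cover is classical. Its construction and $(*)$ for strongly graded $S$ and $X=S_g$ are in [DITW, §2]. Steps 3 and 4 of Proposition B adapt standard arguments going back to Auslander; compare [A], [IW] and [Y]. All of these are proved below. We assume only the textbook facts listed next.

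## 2. Preliminaries

### 2.1. Textbook facts

**(F1) Reflexive modules** ([B, Ch. VII, §§1, 4], [BH, §1.4]). The rank one reflexive modules are, up to isomorphism, the divisorial fractional ideals. These ideals form a group under the reflexive product, and $\operatorname{Hom}_R(I,J)=(J:_KI)=JI^{-1}$. All products of divisorial ideals below are taken in this group. A reflexive module is the intersection of its localisations at the primes of height at most one. MCM modules are reflexive, and $\operatorname{Hom}_R(M,X)$ is reflexive whenever $X$ is.

**(F2) Regular rings** ([M, §§17, 19, 20, 28, 29]). A Noetherian local ring is regular if and only if its residue field has finite projective dimension. It is then a Cohen–Macaulay UFD, and its localisations are regular. A regular ring of dimension $h$ has global dimension $h$. A complete local ring containing a field has a coefficient field $k$. If it is also regular, it equals $k[[x_1,\dots,x_d]]$ for any minimal generators $x_i$ of its maximal ideal.

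We also use Morita equivalence, the Krull–Schmidt theorem for modules with local endomorphism rings, and the fact that the global dimension of a Noetherian ring can be computed on finitely generated modules on either side.

We need one half of the Auslander–Buchsbaum formula.

**Lemma.** *Let $\Lambda$ be a module-finite $R$-algebra and $Y\neq0$ a $\Lambda$-module. Then*
$$\operatorname{pd}_\Lambda Y+\operatorname{depth}_RY\le\operatorname{gl.dim}\Lambda .$$

*Proof.* Suppose $\operatorname{Ext}^i_\Lambda(Y,Z)\ne0$, and let $x\in\mathfrak m$ be $Y$-regular. In the exact sequence
$$\operatorname{Ext}^i_\Lambda(Y,Z)\xrightarrow{\,x\,}\operatorname{Ext}^i_\Lambda(Y,Z)\to\operatorname{Ext}^{i+1}_\Lambda(Y/xY,Z),$$
the last term is nonzero by Nakayama's lemma. Repeat along a maximal $Y$-regular sequence. ∎

### 2.2. Bookkeeping

For $c\in\operatorname{Cl}(R)$ choose a divisorial ideal $X_c$ of class $c$, with $X_0=R$. For a finite nonempty set $A\subset\operatorname{Cl}(R)$ put $M_A=\bigoplus_{a\in A}X_a$. These are the basic splitting modules. Since $\operatorname{End}_R(X_c)=R$ is local, Krull–Schmidt gives
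$$X_c\in\operatorname{add}M_A\iff c\in A.$$

Every splitting module $M$ satisfies $\operatorname{add}M=\operatorname{add}M_A$ for some $A$. By Morita equivalence, $M$ gives an NCR or NCCR exactly when $M_A$ does. Since $\operatorname{Hom}_R(X_a,X_b)\cong X_{b-a}$, the module $M$ is steady exactly when $A$ is a subgroup. Hence **(4)⇔(6)** and **(5)⇔(7)**.

The algebra $\operatorname{End}_R(M_A)$ is the matrix ring $(X_bX_a^{-1})_{b,a\in A}$, so translating $A$ does not change it up to isomorphism. If $M_A$ is the unique module in (3), it follows that $A-a=A$ for all $a\in A$, so $A$ is a subgroup. Hence **(3)⇒(6)**.

## 3. From a resolution to a regular ring

**Proposition A.** *Let $G\subset\operatorname{Cl}(R)$ be a finite subgroup such that $M_G$ gives an NCR. Then there is a strongly $G$-graded regular local ring $S$ with $S_0=R$, with $S_g\cong X_g$ for all $g$, and with residue field $R/\mathfrak m$.*

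*Proof.* Write $G$ as a direct sum of cyclic groups, generated by classes $[I_1],\dots,[I_r]$ of orders $n_1,\dots,n_r$. Choose $f_i\in K^\times$ with $I_i^{n_i}=f_iR$. The ring
$$L=K[t_1,\dots,t_r]/(f_1t_1^{n_1}-1,\dots,f_rt_r^{n_r}-1)$$
is $G$-graded by $\deg t_i=[I_i]$, and each graded piece is one-dimensional over $K$. For $g=\sum a_i[I_i]$ put
$$S_g=I_1^{a_1}\cdots I_r^{a_r}\,t_1^{a_1}\cdots t_r^{a_r}\subset L .$$
This depends only on $g$, because $I_i^{n_i}t_i^{n_i}=R$. By (F1), $S=\bigoplus_gS_g$ is a strongly graded subring of $L$, and $S\cong M_G$ as an $R$-module.

Let $E=\operatorname{End}_R(S)$. It contains $S$ as the subring of multiplication maps. We make two observations.

*(a) $E$ is a free left $S$-module.* Indeed, $E=\bigoplus_g\operatorname{Hom}_R(S_g,S)$, and strong grading says that each map $S\to\operatorname{Hom}_R(S_g,S)$ is an isomorphism.

*(b) The subset $\mathfrak n=\mathfrak m\oplus\bigoplus_{g\ne0}S_g$ of $S$ is stable under $E$.* Any $R$-linear map $R\to R$ preserves $\mathfrak m$. For $g\neq0$, any $R$-linear map $S_g\to R$ lands in $\mathfrak m$. Otherwise it would be surjective, hence an isomorphism, whereas $[S_g]=g\ne0$.

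By (b), $\mathfrak n$ is an ideal of $S$, and $S/\mathfrak n=R/\mathfrak m$. If $x\in S_g$ with $g\ne0$, then $x^{|G|}\in\mathfrak n\cap R=\mathfrak m$. Every maximal ideal of the finite $R$-algebra $S$ contains $\mathfrak m$, and therefore contains $\mathfrak n$. So $S$ is local.

By (b) again, $S/\mathfrak n$ is a left $E$-module. By hypothesis it has a finite projective resolution over $E$. By (a), this is also a finite projective resolution over $S$. Thus $S$ is regular. ∎

## 4. From a regular ring to a unique resolution

**Proposition B.** *Let $S$ be a regular local ring graded by a finite abelian group $G$, with $S_0=R$. Then $S$ is finite over $R$, the group $\operatorname{Cl}(R)$ is finite, and $M_A$ gives an NCCR if and only if $A=\operatorname{Cl}(R)$.*

*Proof.* **Step 1: $S$ is a finite splitting MCM $R$-module.** The ideal $SS_g$ is generated by finitely many elements of $S_g$. Comparing degrees shows that they generate $S_g$ over $R$. So $S$ is finite over $R$. Being a Cohen–Macaulay local ring, it is MCM over $R$, and hence each $S_g$ is reflexive. If $0\ne x\in S_g$, then multiplication by $x^{|G|-1}$ embeds $S_g$ in $R$. So each nonzero $S_g$ has rank one.

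**Step 2: proof of $(*)$.** Let $X$ be a rank one reflexive $R$-module. The $S$-module $H=\operatorname{Hom}_R(S,X)$ is reflexive over $R$ and has the same $R$-rank as $S$. So it embeds in $H\otimes_RK$, which is a one-dimensional vector space over the field $S\otimes_RK$. Thus $H$ is isomorphic to a nonzero ideal $J$ of $S$.

Since $S$ is a UFD, we may divide $J$ by the greatest common divisor of its generators. Then $J$ lies in no prime of $S$ of height at most one. If $\mathfrak p$ is a prime of $R$ of height at most one, then $\dim S_{\mathfrak p}\le1$, so $J_{\mathfrak p}=S_{\mathfrak p}$. Both $J$ and $S$ are reflexive over $R$, so $J=S$ by (F1). This proves $(*)$.

There are two consequences.

- Since $R$ is a summand of $S$, the module $X$ is an $R$-summand of $\operatorname{Hom}_R(S,X)\cong S$. So every $X_c$ is MCM. By Step 1 and Krull–Schmidt, $\operatorname{Cl}(R)$ is finite and $\operatorname{add}_RS=\operatorname{add}M_{\operatorname{Cl}(R)}$.
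- The ring $E=\operatorname{End}_R(S)=\bigoplus_g\operatorname{Hom}_R(S,S_g)$ is a free right $S$-module. In particular it is MCM over $R$.

**Step 3: $S$ gives an NCCR.** Fix a prime of $R$ of height $h$. In this step only, let $R$, $S$ and $E$ denote the localisations at that prime. Then $\operatorname{gl.dim}S=h$, and we must show that $\operatorname{gl.dim}E=h$.

If $h\le1$, then $R$ is a field or a discrete valuation ring, and $E$ is a matrix ring over $R$, so the claim holds. Let $h\ge2$. The Lemma with $Y=E$ gives $\operatorname{gl.dim}E\ge h$.

For the reverse inequality, let $\Omega$ be the $h$-th syzygy in a free resolution of a right $E$-module. As $h\geq2$, it is the kernel of a map $E^a\to E^b$. This map is a matrix over $E$, so it is $\operatorname{Hom}_R(S,f)$ for an $R$-linear map $f\colon S^a\to S^b$. Hence
$$\Omega=\operatorname{Hom}_R(S,N),\qquad N=\ker f.$$

Because $E$ is free over $S$, the module $\Omega$ is also an $h$-th syzygy over $S$. It is therefore projective over $S$, and so lies in $\operatorname{add}_RS$. Since $R$ is a summand of $S$, the module $N$ is an $R$-summand of $\Omega$. Thus $N\in\operatorname{add}_RS$, and $\Omega=\operatorname{Hom}_R(S,N)$ is projective over $E$.

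So $S$ gives an NCCR, and hence so does $M_{\operatorname{Cl}(R)}$.

**Step 4: uniqueness.** Suppose that $M_A$ gives an NCCR $\Lambda=\operatorname{End}_R(M_A)$. To prove $A=\operatorname{Cl}(R)$ we may translate $A$, so assume $0\in A$. Let $e\in\Lambda$ be the projection onto $X_0=R$.

For any $c\in\operatorname{Cl}(R)$, the right $\Lambda$-module
$$Y=\operatorname{Hom}_R(M_A,X_c)\cong\bigoplus_{a\in A}X_{c-a}$$
is MCM over $R$ by Step 2. Since $\operatorname{gl.dim}\Lambda=d$, the Lemma shows that $Y$ is a summand of some $\Lambda^n$. Then $Ye\cong X_c$ is an $R$-summand of $(\Lambda e)^n\cong M_A^n$. Hence $c\in A$. ∎

## 5. Proof of the theorem

Proposition A gives (7)⇒(2), and (2)⇒(0) is trivial. Proposition B gives (0)⇒(3) and (0)⇒(8). Together with §2.2 and the trivial implications, we obtain
$$(7)\Rightarrow(2)\Rightarrow(0)\Rightarrow(3)\Rightarrow(6)\Rightarrow(7),\qquad (0)\Rightarrow(8)\Rightarrow(9)\Rightarrow(7),$$
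as well as (4)⇔(6) and (5)⇔(7). So (0) and (2)–(9) are equivalent. The finiteness of $S$ over $R$ is part of Proposition B.

Now suppose that $R$ is complete and contains an algebraically closed field of characteristic zero. Then $R/\mathfrak m$ has characteristic zero and contains all roots of unity.

**(1)⇒(0).** The field $k$ in (1) is the residue field of $R$. So $k[[x_1,\dots,x_d]]$ is the direct sum of its $\Gamma$-eigenspaces. This is a grading by $\operatorname{Hom}(\Gamma,k^\times)$ whose degree zero part is $R$.

**(7)⇒(1), with $\Gamma$ small.** Take $S$ from Proposition A. It is complete, and a coefficient field $k$ of $R$ is also one of $S$. Its maximal ideal $\mathfrak n$ is homogeneous, so we can choose homogeneous minimal generators $x_1,\dots,x_d$, of degrees $g_1,\dots,g_d$. Then $S=k[[x_1,\dots,x_d]]$.

Let $\chi\in\Gamma=\operatorname{Hom}(G,k^\times)$ act on $S_g$ by the scalar $\chi(g)$. This is the linear substitution $x_i\mapsto\chi(g_i)x_i$. The action is faithful because every $S_g$ is nonzero. Also $S^\Gamma=S_0=R$, because characters separate the elements of $G$.

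Suppose that some $\chi\neq1$ fixes a hyperplane, say $\chi(g_1)\ne1$ and $\chi(g_i)=1$ for $i>1$. Then $\chi\cdot s-s\in x_1S$ for every $s\in S$. Taking $s\in S_{g_1}$ gives $S_{g_1}\subset x_1S$, and comparing degrees gives $S_{g_1}=x_1R$. So $g_1=[S_{g_1}]=0$, which contradicts $\chi(g_1)\ne1$. Hence $\Gamma$ is small. ∎

## References

- [A] M. Auslander, *Rational singularities and almost split sequences*, Trans. Amer. Math. Soc. 293 (1986), 511–531.
- [B] N. Bourbaki, *Commutative Algebra, Chapters 1–7*, Springer, 1989.
- [BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.
- [DITW] H. Dao, O. Iyama, R. Takahashi and M. Wemyss, *Gorenstein modifications and $\mathbb Q$-Gorenstein rings*, arXiv:1611.04137.
- [FMS] E. Faber, G. Muller and K. E. Smith, *Non-commutative resolutions of toric varieties*, arXiv:1805.00492.
- [H] Y. Hirano, *Equivariant noncommutative crepant resolutions and $G$-maximal modifying modules*, arXiv:2610.11708.
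- [IN] O. Iyama and Y. Nakajima, *On steady non-commutative crepant resolutions*, J. Noncommut. Geom. 12 (2018), 457–471; arXiv:1509.09031.
- [IW] O. Iyama and M. Wemyss, *Maximal modifications and Auslander–Reiten duality for non-isolated singularities*, Invent. Math. 197 (2014), 521–586.
- [LY] C. Liedtke and T. Yasuda, *Non-commutative resolutions of linearly reductive quotient singularities*, arXiv:2304.14711.
- [M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
- [Y] T. Yasuda, *Pure subrings of regular local rings, endomorphism rings and Frobenius morphisms*, arXiv:1108.5797.
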